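\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,slashed}
\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\D}{\slashed D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\cosec}{cosec}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Dirac eigenvalue comparison near constant positive curvature}
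\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the whole Dirac spectrum of a metric with that of a nearby metric of constant curvature one, in dimension at least three and without fixing the conformal class.
In dimension three, each of the bounds $\sec\ge1$ and $\sec\le1$ implies the corresponding inequality for every positive and every negative eigenvalue, with rigidity, on a neighbourhood independent of the index.
In all dimensions the same holds for conformally flat metrics, and for arbitrary metrics under a cosectional curvature bound.
We also obtain the upper comparison for the scalar Laplacian under $\sec\le1$ near constant curvature, and we show that a Ricci bound does not suffice for the Dirac comparison.
\end{abstract}
\maketitle

\section{Introduction}

A positive lower bound for the scalar curvature keeps the Dirac spectrum away from zero, and Friedrich's inequality~\cite{Fr} is sharp on the round sphere.
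In the opposite direction, Herzlich~\cite{He} and B\"ar~\cite{Ba2} bound the smallest eigenvalue from above by means of distance-decreasing maps onto the sphere.
These results concern the bottom of the spectrum.
We ask whether curvature controls each of the eigenvalues
\[
 \cdots\le\lambda_{-2}(g)\le\lambda_{-1}(g)<0<\lambda_1(g)\le\lambda_2(g)\le\cdots .
\]

On the two-sphere the answer is known.
Lin--Wang--Xu~\cite{LWX} compared all Laplace eigenvalues with the round ones under $K\ge1$, using a ladder of holomorphic line bundles, and Ding--Ge--Li~\cite{DGL} treated $K\le1$.
Qiu--Shi--Wu~\cite{QSW} proved both comparisons for the Dirac operator.

In higher dimensions the line bundles are not available.
For the Laplacian, comparison at all indices holds for rotationally symmetric metrics~\cite{LWX,DGL} and for strictly convex hypersurfaces of the sphere~\cite{AHZ}; it fails under a Ricci lower bound~\cite{Ar,LWX}.
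The proof in~\cite{AHZ} constructs a measure-preserving contraction, which does not by itself compare Dirac eigenvalues.
For the Dirac operator, \cite{QSW} shows that $0<\sec\le1$ gives no upper bound at all on odd-dimensional spheres.
On even-dimensional spheres, and in the round conformal class, the same paper obtains the upper bound at the bottom of the spectrum and for $|k|\ge k_0(g)$, and leaves the indices in between open.

The threshold $k_0(g)$ comes from Weyl's law and is not controlled as $g$ approaches the round metric.
Perturbation theory, on the other hand, handles only finitely many eigenvalues at a time.
Thus neither method decides the question on any neighbourhood of the round metric, where all the inequalities are close to equality at once.
This is the case we treat.

Throughout, $(M^n,g_0)$ is a closed spin manifold of constant sectional curvature one, $n\ge3$, with a fixed spin structure.
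The main example is the unit sphere.
Neighbourhoods of $g_0$ refer to the $C^K$ topology on smooth metrics, for an integer $K=K(n)$.

\begin{theorem}\label{thm:sec}
There is a neighbourhood $\cU$ of $g_0$ with the following property.
Let $g\in\cU$, and suppose that $n=3$ or that $g\in[g_0]$.
Then, for every $k\ne0$,
\begin{align*}
 \sec_g\ge1&\quad\Longrightarrow\quad|\lambda_k(g)|\ge|\lambda_k(g_0)|,\\
 \sec_g\le1&\quad\Longrightarrow\quad|\lambda_k(g)|\le|\lambda_k(g_0)|.
\end{align*}
Under either hypothesis, equality at a single index occurs exactly when $\sec_g\equiv1$.
\end{theorem}

In dimension three there is no restriction on the conformal class, and the two signs are compared separately although the spectrum need not be symmetric.
In particular, the counterexamples of~\cite{QSW} on $\sph^3$ have no analogue near the round metric.
For $g\in[g_0]\cap\cU$, the second implication covers the indices left open in~\cite{QSW}.

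Theorem~\ref{thm:sec} is a special case of a statement about arbitrary metrics.
Put
\[
 I_g(X,Y,Z,W)=g(X,W)g(Y,Z)-g(X,Z)g(Y,W),\qquad \cE_g=\Rm_g-I_g .
\]
For a decomposable two-form $\sigma$, let $\sigma^2(X,Y,Z,W)=\sigma(X,Y)\sigma(W,Z)$, and let $\cC$ be the cone of finite sums of such tensors.
Following Petrunin~\cite{Pe}, we write $\cosec_g\ge1$ if $\cE_g\in\cC$ at every point, and $\cosec_g\le1$ if $-\cE_g\in\cC$ at every point.
These are the sectional curvature bounds for three-manifolds, conformally flat metrics and hypersurfaces of space forms.
In dimension four they are the bounds on the curvature operator.

\begin{theorem}\label{thm:cosec}
There are a neighbourhood $\cU$ of $g_0$ and $c>0$ such that, for every $g\in\cU$ and every $k\ne0$,
\begin{align*}
 \cosec_g\ge1&\quad\Longrightarrow\quad \log\frac{\lambda_k(g)}{\lambda_k(g_0)}\ge c\max_M|\cE_g|^{5/4},\\
 \cosec_g\le1&\quad\Longrightarrow\quad \log\frac{\lambda_k(g)}{\lambda_k(g_0)}\le-c\max_M|\cE_g|^{5/4}.
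\end{align*}
\end{theorem}

For the scalar Laplacian, the upper comparison needs only sectional curvature, in every dimension.

\begin{theorem}\label{thm:laplace}
There is a neighbourhood $\cU$ of $g_0$ such that $g\in\cU$ and $\sec_g\le1$ imply $\mu_j(g)\le\mu_j(g_0)$ for every $j\ge1$.
Equality at a single index occurs exactly when $\sec_g\equiv1$.
\end{theorem}

The hypotheses of Theorem~\ref{thm:sec} cannot be weakened to Ricci bounds.
The Laplace counterpart of this failure on $\sph^3$ is in~\cite{LWX}.

\begin{theorem}\label{thm:ricci}
For $n\ge3$, every neighbourhood of the round metric on $\sph^n$ contains a metric $g\in[g_0]$ with $\Ric_g>(n-1)g$ and $|\lambda_k(g)|<|\lambda_k(g_0)|$ for some $k$.
It also contains one with both inequalities reversed.
\end{theorem}

The proof of Theorem~\ref{thm:cosec} has two ingredients.
In Section~\ref{sec:gauge} we average normal coordinates over the base point.
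This turns a sign for the linearized curvature into a sign for the metric perturbation, and the second Bianchi identity makes that sign strict in a quantitative way.
The high eigenvalues are controlled by this estimate.

In Section~\ref{sec:ladder} we express the first variation of every Dirac eigenvalue through curvature.
The formula is a linearized substitute for the holomorphic ladder, whose rungs are the successive derivatives of a harmonic polynomial.
The spin connection contributes a term of indefinite sign on each rung, and this term is absorbed because $j(j\pm1)\ge0$ for all integers $j$.
The low eigenvalues are controlled by this formula.
In Section~\ref{sec:proof} we show that the two ranges together cover the spectrum.
Section~\ref{sec:ricci} proves Theorem~\ref{thm:ricci}.

Our results are local.
We do not prove the comparison for metrics far from constant curvature.
For general metrics in dimension $n\ge4$, we also do not know whether sectional bounds suffice in Theorem~\ref{thm:cosec}; see Remark~\ref{rmk:open}.

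\subsection*{Conventions}
Eigenvalues are counted with multiplicity, and $0=\mu_0<\mu_1\le\cdots$ are those of the nonnegative scalar Laplacian.
We write $R_g$ for scalar curvature, and $\Rm(X,Y,Y,X)$ is the sectional curvature of an orthonormal pair.
Clifford multiplication satisfies $\gamma(X)^2=-|X|^2$.
On the sphere, $\nabla$ is the intrinsic derivative, while $\p$ is the Euclidean derivative in $\R^{n+1}$.
In Sections~\ref{sec:gauge}, \ref{sec:ladder} and~\ref{sec:ricci} we work on $\sph^n$, and integrals without a domain are over $\sph^n$.
Positive constants $c,C$ depend only on $(M,g_0)$.

\section{Linearized curvature on the sphere}\label{sec:gauge}

\subsection{The curvature cone}

Call a curvature tensor \emph{pure} if it is diagonal in the basis $e_i\wedge e_j$ for some orthonormal frame.
This holds in dimension three, for conformally flat metrics, and for hypersurfaces of space forms.
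The cone $\cC$ does not depend on the metric, and its elements have nonnegative sectional curvature.

\begin{lemma}\label{lem:cone}
The tensor $I_g$ is an interior point of $\cC$ in the space of algebraic curvature tensors.
A pure tensor with nonnegative sectional curvature belongs to $\cC$.
If $n=4$, so does every tensor with nonnegative curvature operator.
\end{lemma}

\begin{proof}
The tensors $\sigma^2$ span the space, since a curvature tensor orthogonal to all of them has zero sectional curvature.
Moreover, $I_g$ is a positive multiple of the average of $\sigma^2$ over all unit decomposable $\sigma$.
Hence every nonzero linear functional that is nonnegative on $\cC$ is positive on $I_g$, which is the first assertion.

A pure tensor equals $\sum_{i<j}K_{ij}(e^i\wedge e^j)^2$, where the $K_{ij}$ are sectional curvatures.
Finally, let $n=4$ and write the tensor as $\sum\omega_a^2$ with arbitrary two-forms $\omega_a$.
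By the first Bianchi identity the symmetric matrix $*(\omega_a\wedge\omega_b)$ is trace-free.
An orthogonal change of the $\omega_a$ makes its diagonal vanish, and then each $\omega_a$ is decomposable.
\end{proof}

For a symmetric two-tensor $h$ on $\sph^n$, let
\[
 \rho=\rho(h)=\frac{d}{dt}\Big|_{t=0}\cE_{g_0+th}.
\]
Its contractions $\Ric\rho$ and $\scal\rho$ are the derivatives of $\Ric_g-(n-1)g$ and of $R_g$.
Therefore
\begin{equation}\label{eq:rho-basic}
 \rho(-g_0)=I_{g_0},\qquad \int\scal\rho(h)=-(n-1)\int\tr h .
\end{equation}
The cone metric $dr^2+r^2g$ has curvature tensor $r^2\cE_g$, and the cone over $g_0$ is flat.
We may thus regard $\rho$ as a tensor on $\R^{n+1}\setminus\{0\}$ with the following properties.
Its Cartesian components are homogeneous of degree $-2$, it satisfies $\rho_y(y,\cdot,\cdot,\cdot)=0$, and it obeys the second Bianchi identity for $\p$.

\subsection{Averaged normal coordinates}

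\begin{lemma}\label{lem:gauge}
There is a linear $O(n+1)$-equivariant map $h\mapsto X$ into smooth vector fields, with $\|X\|_{C^j}\le C_j\|h\|_{C^{j+1}}$, such that
\[
 q=-h-\cL_Xg_0
\]
has constant trace $\tau=\frac1{n-1}\fint\scal\rho$.
Moreover, for $x\in\sph^n$ and $\xi\perp x$, regarded as constant vectors of $\R^{n+1}$,
\begin{equation}\label{eq:q}
 q_x(\xi,\xi)=\int w(d(x,y))\,\rho_y(x,\xi,\xi,x)\,dy ,
\end{equation}
where $w$ depends only on $n$ and $\inf_{(0,\pi)}w>0$.
\end{lemma}

\begin{proof}
Put $g_t=g_0+th$ and fix $p\in\sph^n$.
Let $b_t:(T_p\sph^n,g_0)\to(T_p\sph^n,g_t)$ be the positive symmetric isometry.
On $\sph^n\setminus\{-p\}$ define
\[
 \Phi_t=\exp_p^{g_t}\circ\,b_t\circ(\exp_p^{g_0})^{-1},\qquad X_p=\frac{d}{dt}\Big|_{t=0}\Phi_t,\qquad
 q_p=-\frac{d}{dt}\Big|_{t=0}\Phi_t^*g_t=-h-\cL_{X_p}g_0 .
\]
Let $\alpha$ be the unit-speed geodesic from $p$ to $x=\alpha(r)$, and let $\xi$ be parallel along it.
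By the Gauss lemma, $q_p(\dot\alpha,\cdot)=0$.
In a parallel orthonormal frame, the normal Jacobi fields of $g_t$ satisfy $J''+J+t\rho(J,\dot\alpha)\dot\alpha=O(t^2)$.
Variation of constants gives
\begin{equation}\label{eq:qp}
 (q_p)_x(\xi,\xi)=\frac2{\sin r}\int_0^r\sin a\,\sin(r-a)\,\rho_{\alpha(a)}(\dot\alpha,\xi,\xi,\dot\alpha)\,da .
\end{equation}

The field $X_p\circ\exp_p^{g_0}$ is smooth on the closed ball of radius $\pi$ and bounded by $C\|h\|_{C^1}$.
So $X_p$ is bounded and $\nabla X_p=O(1/\sin r)$.
Consequently $q_p=-h-\cL_{X_p}g_0$ holds on all of $\sph^n$ in the sense of distributions.
Set $X=\fint X_p\,dp$, so that $q=\fint q_p\,dp$.
The map $h\mapsto X$ is equivariant and bounded from $C^1$ to $C^0$.
Differentiating along Killing fields yields smoothness and the higher estimates.

By~\eqref{eq:qp}, $(\tr q_p)(x)$ is symmetric in $p$ and $x$.
Hence
\[
 (\tr q)(x)=\fint(\tr q_x)(p)\,dp=-\fint(\tr h+2\diverg X_x)=-\fint\tr h ,
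\]
which equals $\tau$ by~\eqref{eq:rho-basic}.

To obtain~\eqref{eq:q}, run the geodesic in~\eqref{eq:qp} from $x$ instead, and put $y=\alpha(a)$.
Then $x=\cos a\,y-\sin a\,\dot\alpha$, and the parallel translate of $\xi$ differs from the constant vector $\xi$ by a combination of $y$ and $\dot\alpha$.
Thus $\rho_y(x,\xi,\xi,x)=\sin^2a\,\rho_y(\dot\alpha,\xi,\xi,\dot\alpha)$.
Integrating over $p$ in polar coordinates about $x$, we find
\[
 w(a)=\frac2{|\sph^n|\sin^na}\int_a^\pi\sin(r-a)\sin^{n-2}r\,dr .
\]
This function is positive, tends to infinity as $a\to0$, and has a positive limit as $a\to\pi$.
\end{proof}

\subsection{Strict positivity}

If $\rho$ has nonnegative sectional curvature, then $q\ge0$ by~\eqref{eq:q}.
We need a lower bound for $q$ in every direction in terms of its trace.

\begin{lemma}\label{lem:cutoff}
Let $f\ge0$ and $f'$ be functions, and $Z$ a vector field, on $\R^{n+1}\setminus\{0\}$.
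Suppose that all three are smooth, homogeneous of degree $-2$ and bounded by $C$ on $\sph^n$, and that $\p_1f=\p_2f'+\diverg Z$.
Then $\int f\le C'(\int|Z|)^{1/n}$.
\end{lemma}

\begin{proof}
Write $y=(z,y')$ with $z=(y_1,y_2)$.
Choose a bounded nondecreasing $\chi$ with $\chi'=1$ on $[-1,1]$ and $\chi'$ bounded.
Let $\theta,\beta$ be nonnegative cutoff functions, equal to one on the unit ball and supported in the ball of radius two.
For $L\ge1$, test the equation against $\phi=\chi(y_1)\theta(z/L)\beta(y')$.
The origin contributes no boundary term because $n>2$, so
\[
 \int_{\R^{n+1}}f\,\p_1\phi=\int_{\R^{n+1}}\bigl(f'\,\p_2\phi+Z\cdot\p\phi\bigr).
\]
The term containing $\chi'$ on the left is at least the integral of $f$ over the unit ball, which is $\frac1{n-1}\int f$.
The remaining terms involving $f$ or $f'$ contain a derivative of $\theta(z/L)$.
Their integrands are $O(L^{-3})$ on a set of volume $O(L^2)$.
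The term involving $Z$ is at most $CL^{n-1}\int|Z|$.
Hence $\int f\le C(L^{-1}+L^{n-1}\int|Z|)$ for all $L\ge1$.
If $\int|Z|\le1$, optimize in $L$; otherwise the assertion is trivial.
\end{proof}

\begin{prop}\label{prop:strict}
Suppose that $\rho(h)$ has nonnegative sectional curvature and that $|\rho(h)|\le E$ on $\sph^n$, where $E>0$.
Then
\[
 q\ge cE\,(\tau/E)^{4n^2}g_0 .
\]
\end{prop}

\begin{proof}
By linearity we may take $E=1$.
Given $x$ and a unit vector $\xi\perp x$, choose coordinates with $x=e_1$ and $\xi=e_2$.
By~\eqref{eq:q},
\[
 a_0:=\int\rho(e_1,e_2,e_2,e_1)\le Cq_x(\xi,\xi).
\]
Write $\rho_{ij}=\Ric\rho(e_i,e_j)$.
The contracted Bianchi identities give
\begin{align*}
 \p_1\rho_{22}&=\p_2\rho_{12}+\diverg Z, & Z&=\rho(e_1,e_2,e_2,\cdot),\\
 \p_2\scal\rho&=\diverg Z', & Z'&=2\Ric\rho(e_2,\cdot).
\end{align*}
The bilinear forms $\rho(\cdot,e_2,e_2,\cdot)$ and $\Ric\rho$ are nonnegative and bounded.
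By Cauchy--Schwarz, $|Z|^2\le C\rho(e_1,e_2,e_2,e_1)$ and $|Z'|^2\le C\rho_{22}$ on $\sph^n$.
Apply Lemma~\ref{lem:cutoff} twice, exchanging the first two coordinates the second time:
\[
 \int\rho_{22}\le Ca_0^{1/(2n)},\qquad \int\scal\rho\le C\Bigl(\int\rho_{22}\Bigr)^{1/(2n)}.
\]
Thus $\tau\le Ca_0^{1/(4n^2)}$.
\end{proof}

\section{A ladder for the first variation}\label{sec:ladder}

\subsection{The variation forms}

Let $u$ be a homogeneous harmonic polynomial of degree $d$ with values in a Hermitian vector space, and put $\mu=d(d+n-1)$.
Let $A$ be a one-form on $\sph^n$ with values in the skew-Hermitian endomorphisms of that space.
Define
\begin{align*}
 \cV(u)&=\int\Bigl(-h(\nabla u,\nabla u)+\tfrac12\tr h\,(|\nabla u|^2-\mu|u|^2)\Bigr),\\
 \cA(u)&=2\re\int\sum_i\langle A(e_i)u,\nabla_{e_i}u\rangle .
\end{align*}
Both forms vanish for $d=0$.
The form $\cV$ vanishes when $h$ is a Lie derivative of $g_0$.
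Since $\tr q$ is constant, Lemma~\ref{lem:gauge} therefore gives
\begin{equation}\label{eq:Vq}
 \cV(u)=\int q(\nabla u,\nabla u).
\end{equation}

Consider unitary connections $\nabla^t=d+tA+O(t^2)$ on the trivial bundle, the metrics $g_t=g_0+th$, and potentials $U_t=tU+O(t^2)$.
Suppose that $u_t$ is a smooth family of eigensections of $(\nabla^t)^*\nabla^t+U_t$, with eigenvalues $\mu_t$ and $u_0=u$.
Differentiating the weak eigenvalue equation shows that, for every harmonic $v$ of degree $d$,
\begin{equation}\label{eq:variation}
 \dot\mu\int\langle u,v\rangle=\cV(u,v)+\cA(u,v)+\int\langle Uu,v\rangle .
\end{equation}
Here $\cV(u,v)$ and $\cA(u,v)$ denote the associated Hermitian forms.

\subsection{The two rungs}

We regard $\p u=(\p_iu)$ as a harmonic polynomial of degree $d-1$ with one additional index.
Put
\[
 b_d=d(2d+n-3)>0,\qquad d\ge1 .
\]
Pull $A$ back to $\R^{n+1}\setminus\{0\}$ by radial projection, and let $F_{ij}=\p_iA_j-\p_jA_i$.

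\begin{lemma}\label{lem:rungA}
For $d\ge1$,
\[
 b_d\,\cA(u)=\cA(\p u)+\int\sum_{i,j}\langle F_{ij}\p_iu,\p_ju\rangle .
\]
\end{lemma}

\begin{proof}
The vector field $Y_i=2\re\sum_j\langle A_j\p_iu,\p_ju\rangle$ is homogeneous of degree $2d-3$.
Hence
\[
 \int\diverg Y=(2d+n-3)\int x\cdot Y=b_d\,\cA(u).
\]
Since $u$ is harmonic and the $A_j$ are skew-Hermitian,
\[
 \diverg Y=\sum_{i,j}\langle F_{ij}\p_iu,\p_ju\rangle+2\re\sum_{i,j}\langle A_j\p_iu,\p_j\p_iu\rangle .\qedhere
\]
\end{proof}

Let $T_t$ be the tangent bundle of the cone $dr^2+r^2g_t$, restricted to $r=1$, with its Levi-Civita connection.
Identify it isometrically, and smoothly in $t$, with the flat bundle $T_0=\sph^n\times\R^{n+1}$.
Let $A^T$ be the derivative of the connection and $\cA^T$ the corresponding form.
Then $\langle F^T(X,Y)Z,W\rangle=\rho(X,Y,Z,W)$.

\begin{lemma}\label{lem:rungV}
For scalar $u$ of degree $d\ge1$,
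\[
 b_d\,\cV(u)=\cV(\p u)+\cA^T(\p u)+\int\Ric\rho(\p u,\p u).
\]
\end{lemma}

\begin{proof}
By analytic perturbation theory~\cite{Ka}, the harmonic polynomials of degree $d$ have a basis whose elements $u$ extend to analytic families $u_t$ of eigenfunctions of $g_t$.
Write the eigenvalue as $\alpha_t(\alpha_t+n-1)$, with $\alpha_0=d$.
For every $v$ of degree $d$, formula~\eqref{eq:variation} gives
\[
 \cV(u,v)=(2d+n-1)\dot\alpha\int u\bar v .
\]
The function $r^{\alpha_t}u_t$ is harmonic on the cone, and its gradient is homogeneous of degree $\alpha_t-1$.
By Bochner's formula, this gradient restricts to an eigensection of $\nabla^*\nabla+\Ric_{g_t}-(n-1)g_t$ on $T_t$, with eigenvalue $(\alpha_t-1)(\alpha_t+n-2)$.
Here the potential acts by zero on the radial direction.
Apply~\eqref{eq:variation} to this family and to $\p v$:
\[
 \cV(\p u,\p v)+\cA^T(\p u,\p v)+\int\Ric\rho(\p u,\p\bar v)=(2d+n-3)\dot\alpha\int\langle\p u,\p v\rangle .
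\]
Since $\int\langle\p u,\p v\rangle=d(2d+n-1)\int u\bar v$, the right-hand side equals $b_d\cV(u,v)$.
\end{proof}

We now iterate the two identities.
Let $u$ have degree $\ell$, and put
\[
 u_m=\p^mu,\qquad c_m=(b_\ell b_{\ell-1}\cdots b_{\ell-m+1})^{-1},\qquad 1\le m\le\ell .
\]
Identify a two-form $\sigma$ with the skew matrix $(\sigma_{ij})$.
Let $\sigma^{(a)}$ be its action on the $a$th derivative index of $u_m$, and let $B_\sigma=\sum_{a=1}^m\sigma^{(a)}$.

\begin{prop}\label{prop:ladder}
Suppose that at each point $\rho=\sum_\sigma\sigma^2$ and $F_{ij}=\sum_\sigma\sigma_{ij}S_\sigma$, with skew-Hermitian $S_\sigma$ acting on the values of $u$.
Then
\begin{align}
 \cA(u)&=\sum_{m=1}^\ell\frac{c_m}m\int\sum_\sigma\langle S_\sigma u_m,B_\sigma u_m\rangle,\label{eq:ladderA}\\
 \cV(u)&=\sum_{m=1}^\ell\frac{c_m}m\int\sum_\sigma|B_\sigma u_m|^2 .\label{eq:ladderV}
\end{align}
\end{prop}

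The integrands depend linearly on $F$ and on $\rho$, so no regularity of the decompositions is needed.

\begin{proof}
The curvature term in Lemma~\ref{lem:rungA}, applied to $u_{m-1}$, has integrand $\sum_\sigma\langle S_\sigma u_m,\sigma^{(1)}u_m\rangle$.
As $u_m$ is symmetric, we may replace $\sigma^{(1)}$ by $B_\sigma/m$.
Iteration gives~\eqref{eq:ladderA}.

Iterating Lemma~\ref{lem:rungV} componentwise gives
\[
 \cV(u)=\sum_{m=1}^\ell c_m\Bigl(\cA^T(u_m)+\int\sum_\sigma|\sigma^{(1)}u_m|^2\Bigr),
\]
where $A^T$ acts on one index of $u_m$.
We have $F^T_{ij}=\sum_\sigma\sigma_{ij}\sigma$, so Lemma~\ref{lem:rungA} yields
\[
 c_j\,\cA^T(u_j)=\sum_{m>j}c_m\int\sum_\sigma\langle\sigma^{(1)}u_m,\sigma^{(2)}u_m\rangle .
\]
Each $m$ occurs for $m-1$ values of $j$.
Finally, by symmetry,
\[
 |\sigma^{(1)}u_m|^2+(m-1)\langle\sigma^{(1)}u_m,\sigma^{(2)}u_m\rangle=\tfrac1m|B_\sigma u_m|^2 .\qedhere
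\]
\end{proof}

\subsection{The Dirac operator}

We recall the variation theory of Bourguignon--Gauduchon~\cite{BG}.
Their identification of spinor bundles, multiplied by the square root of the ratio of the volume forms, turns the Dirac operators of $g_t=g_0+th$ into an analytic family $\D_t$ of self-adjoint operators on a fixed $L^2$ space.
The coefficients of $\D_t$ are analytic functions of $th$ and $t\nabla h$.
The derivative $W(h)=\dot\D_0$ is linear in $h$, and $W(g_0)=-\frac12\D_0$.
There is a complete system of analytic eigenpairs $(\lambda(t),\psi_t)$~\cite{Ka}.
For a normalized pair, computed in the metric $g_t$,
\begin{equation}\label{eq:BG}
 \dot\lambda=-\frac12\int\langle h,Q_\psi\rangle,\qquad
 Q_\psi(X,Y)=\tfrac12\re\langle\gamma(X)\nabla_Y\psi+\gamma(Y)\nabla_X\psi,\psi\rangle ,
\end{equation}
and $Q_\psi$ is divergence-free.
These facts hold equally on $M$.

For $s=\pm1$, Friedrich's connection $\nabla^s_X=\nabla_X+\frac s2\gamma(X)$ is unitary and satisfies~\cite{Fr}
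\begin{equation}\label{eq:friedrich}
 \bigl(\D_g-\tfrac s2\bigr)^2=(\nabla^s)^*\nabla^s+\tfrac14\bigl(R_g-n(n-1)\bigr)+\tfrac14(n-1)^2 .
\end{equation}
Its curvature is $\frac14\sum_{a,b}\cE_g(X,Y,e_a,e_b)\gamma(e_a)\gamma(e_b)$.
On the unit sphere it is therefore flat, and Killing spinors trivialize the spinor bundle.
The round eigenvalues are $s(\frac n2+\ell)$, $\ell\ge0$; see~\cite{Ba1}.
By~\eqref{eq:friedrich}, an eigenspinor $\psi$ with this eigenvalue is a harmonic polynomial of degree $\ell$ in the trivialization by $\nabla^s$.
Apply~\eqref{eq:variation} to~\eqref{eq:friedrich} along the analytic eigenpairs.
Their initial values span the eigenspace, so
\begin{equation}\label{eq:dirac-var}
 s(2\ell+n-1)\langle W(h)\psi,\psi\rangle_{L^2}=\cV(\psi)+\cA(\psi)+\frac14\int\scal\rho\,|\psi|^2 ,
\end{equation}
where $A$ is the variation of $\nabla^s$.

\begin{prop}\label{prop:first}
Suppose that $\rho(h)\in\cC$ everywhere and that $q\ge\kappa g_0$ with $\kappa\ge0$.
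Then every round eigenspinor $\psi$ with eigenvalue $\lambda$ satisfies
\[
 \lambda^{-1}\langle W(h)\psi,\psi\rangle_{L^2}\ge c\kappa\|\psi\|_{L^2}^2 ,
\]
where $c$ depends only on $n$.
\end{prop}

\begin{proof}
Write $\lambda=s(\frac n2+\ell)$ and, at a point, $\rho=\sum\sigma^2$.
Each $\sigma$ has the form $a\,e^1\wedge e^2$ for an orthonormal pair.
The curvature formula for $\nabla^s$ gives $F_{ij}=\sum\sigma_{ij}S_\sigma$ with $S_\sigma=-\frac a2\gamma(e_1)\gamma(e_2)$.
The skew-Hermitian operators $S_\sigma$ and $B_\sigma$ commute.
Their eigenvalues are $\pm ia/2$ and $ija$ with $j\in\mathbb Z$, respectively.
The Hermitian form
\[
 \tfrac12|B_\sigma v|^2+\langle S_\sigma v,B_\sigma v\rangle
\]
thus has the eigenvalues $\frac12a^2j(j\pm1)\ge0$.
By Proposition~\ref{prop:ladder},
\begin{equation}\label{eq:key}
 \cA(\psi)\ge-\tfrac12\cV(\psi).
\end{equation}

For $\ell\ge1$, equations~\eqref{eq:Vq} and~\eqref{eq:key} bound the right-hand side of~\eqref{eq:dirac-var} from below by $\frac12\kappa\ell(\ell+n-1)\|\psi\|^2$.
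For $\ell=0$, the length of $\psi$ is constant, and the right-hand side equals $\frac14(n-1)\tau\|\psi\|^2\ge\frac14n(n-1)\kappa\|\psi\|^2$.
Dividing by $(2\ell+n-1)(\frac n2+\ell)$ proves the assertion.
\end{proof}

\section{Comparison at all indices}\label{sec:proof}

We return to $M=\sph^n/\Gamma$.
Tensors and eigenspinors lift to $\sph^n$, and $X$ and $q$ descend by equivariance.
The preceding results therefore apply on $M$.

\subsection{Choice of gauge}\label{subsec:gauge}

We use the affine form of Ebin's slice theorem~\cite{Eb}.
For every $K'\ge3$, a metric $g$ sufficiently $C^{K'+3}$-close to $g_0$ has a pullback $g_0+h$, by a diffeomorphism isotopic to the identity, with
\[
 \diverg_{g_0}h=0,\qquad\|h\|_{C^{K'}}\le C\|g-g_0\|_{C^{K'+3}} .
\]
This follows from the implicit function theorem in H\"older spaces and elliptic regularity.
Indeed, $X\mapsto\diverg\cL_Xg_0$ is elliptic and invertible on the orthogonal complement of the Killing fields, and that complement contains the divergence of every symmetric tensor.

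The pullback preserves the spectra and the curvature hypotheses, so we assume $g=g_0+h$.
Put $\delta=\|h\|_{C^3}$ and $\eta=1/(16n^2)$.
We may assume $\delta>0$, and $\delta$ is as small as we wish after shrinking $\cU$.
Fix $K'=K'(n)$ so large that Sobolev embedding and interpolation, together with $\|h\|_{C^{K'}}\le1$, give
\begin{equation}\label{eq:interp}
 \|h\|_{L^2}\ge c\,\delta^{1+\eta}.
\end{equation}

Let $\epsilon=1$ for a lower curvature bound and $\epsilon=-1$ for an upper one.
We have $\cE_g=\rho(h)+O(\delta^2)$.
By~\eqref{eq:rho-basic} and Lemma~\ref{lem:cone}, we can choose $C_1$ so that
\[
 \tilde h=\epsilon h-C_1\delta^2g_0
\]
satisfies $\rho(\tilde h)\in\cC$ under the cosectional hypothesis.
Under the sectional hypothesis, $\rho(\tilde h)$ has nonnegative sectional curvature in the same way.

Let $X$, $q$ and $\tau$ be associated with $\tilde h$ by Lemma~\ref{lem:gauge}.
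The tensor $\tilde h$ is divergence-free, hence orthogonal to $\cL_Xg_0$.
Since $q\ge0$, we obtain from~\eqref{eq:interp}
\[
 c\,\delta^{1+\eta}\le\|\tilde h\|_{L^2}\le\|q\|_{L^2}\le C\tau .
\]
Proposition~\ref{prop:strict}, with $E=C\delta$, now yields
\begin{equation}\label{eq:kappa}
 q\ge\kappa g_0,\qquad\kappa=c\,\delta^{5/4}.
\end{equation}

For $0\le t\le1$, put $g_t=g_0+th$ and
\[
 p_t=-\epsilon h-\cL_Xg_t=q-C_1\delta^2g_0-t\cL_Xh .
\]
Since $\|X\|_{C^2}\le C\delta$ and $\delta^2\ll\kappa$,
\begin{equation}\label{eq:pt}
 p_t\ge\tfrac12\kappa g_t,\qquad\|p_t\|_{C^1}\le C\delta,\qquad\tr_{g_t}p_t=\tau+O(\delta^2).
\end{equation}

\subsection{The high and the low eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:cosec}]
The metrics $g_t$ have scalar curvature close to $n(n-1)$.
Hence all eigenvalues of $\D_t$ satisfy $|\lambda|\ge c$, and the analytic branches keep their signs.
We claim that every branch satisfies
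\begin{equation}\label{eq:claim}
 \epsilon\,\dot\lambda/\lambda\ge c\kappa,\qquad0\le t\le1 .
\end{equation}
Fix $t$ and let $\psi$ be the corresponding normalized eigenspinor.

\emph{The case $|\lambda|\ge\delta^{-1/2}$.}
We compute in the metric $g_t$ and write $p=p_t$.
Since $Q_\psi$ is divergence-free, \eqref{eq:BG} gives
\[
 2\epsilon\lambda\dot\lambda=\lambda\int_M\langle p,Q_\psi\rangle
 =\re\int_M\sum_{i,j,l}p_{ij}\langle\gamma(e_i)\nabla_j\psi,\gamma(e_l)\nabla_l\psi\rangle .
\]
By the Clifford relations, the last expression is
\[
 \int_Mp(\nabla\psi,\nabla\psi)+\re\int_M\sum_{j,l}\langle N_{jl}\nabla_j\psi,\nabla_l\psi\rangle,\qquad
 N_{jl}=\tfrac12\sum_ip_{ij}[\gamma(e_i),\gamma(e_l)].
\]
The $N_{jl}$ are skew-Hermitian, so only their part antisymmetric in $j,l$ contributes.
Integrating that part by parts produces a term containing $\nabla p$ and a term containing the spinor curvature.
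Both are $O(\delta|\lambda|)$, because $\frac12\lambda^2\le\|\nabla\psi\|^2\le\lambda^2$ by the Schr\"odinger--Lichnerowicz formula.
With~\eqref{eq:pt}, we conclude that
\begin{equation}\label{eq:high}
 \epsilon\,\dot\lambda/\lambda\ge\tfrac18\kappa-C\delta/|\lambda|\ge\tfrac18\kappa-C\delta^{3/2}.
\end{equation}

\emph{The case $|\lambda|\le\delta^{-1/2}$.}
We work in the fixed $L^2$ space.
As operators from $H^1$ to $L^2$,
\[
 \|\D_t-\D_0\|+\|\dot\D_t\|\le C\delta,\qquad\|\dot\D_t-W(h)\|\le C\delta^2 .
\]
Also $\|\psi\|_{H^1}\le C|\lambda|$, so $\|(\D_0-\lambda)\psi\|\le C\delta|\lambda|\le C\delta^{1/2}$.
Distinct eigenvalues of $\D_0$ are at least one apart.
There is consequently an eigenvalue $\lambda^0$ of $\D_0$, and an orthogonal decomposition $\psi=\psi^0+\psi^1$ with $\D_0\psi^0=\lambda^0\psi^0$, such that
\[
 |\lambda-\lambda^0|+\|\psi^1\|\le C\delta|\lambda| .
\]
Since $W(h)$ is symmetric,
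\[
 \langle W(h)\psi,\psi\rangle-\langle W(h)\psi^0,\psi^0\rangle
 =\langle W(h)\psi,\psi^1\rangle+\langle\psi^1,W(h)\psi^0\rangle=O(\delta^2\lambda^2).
\]
Moreover, $\dot\lambda=\langle\dot\D_t\psi,\psi\rangle$ and $\epsilon W(h)=W(\tilde h)-\frac12C_1\delta^2\D_0$.
Therefore
\[
 \epsilon\dot\lambda=\langle W(\tilde h)\psi^0,\psi^0\rangle+O(\delta^2\lambda^2).
\]
Proposition~\ref{prop:first} and~\eqref{eq:kappa} give
\begin{equation}\label{eq:low}
 \epsilon\,\dot\lambda/\lambda\ge c\kappa-C\delta^2|\lambda|\ge c\kappa-C\delta^{3/2}.
\end{equation}

As $\kappa=c\,\delta^{5/4}$, estimates~\eqref{eq:high} and~\eqref{eq:low} prove~\eqref{eq:claim} for small $\delta$.
Integrating, we see that every branch satisfies $\epsilon\log(\lambda(1)/\lambda(0))\ge c\kappa$.
The branches give a sign-preserving bijection between the two spectra, so the same inequality holds for the ordered eigenvalues of each sign.
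Finally, $\max|\cE_g|\le C\delta$.
\end{proof}

\begin{rmk}\label{rmk:open}
Estimates~\eqref{eq:kappa} and~\eqref{eq:high} use only the sectional curvature bound.
The cosectional hypothesis enters once, in the inequality~\eqref{eq:key}.
To extend Theorem~\ref{thm:sec} to all metrics near $g_0$ in dimension $n\ge4$, it would suffice to prove the linear statement of Proposition~\ref{prop:first} for $\rho(h)$ of nonnegative sectional curvature.
\end{rmk}

\subsection{Sectional bounds and the scalar Laplacian}

\begin{proof}[Proof of Theorem~\ref{thm:sec}]
If $n=3$ or $g\in[g_0]$, then $\cE_g$ is pure.
By Lemma~\ref{lem:cone}, the sectional bound implies the cosectional one, and Theorem~\ref{thm:cosec} gives the inequalities.
It also shows that equality at one index forces $\cE_g=0$.
Conversely, if $\cE_g=0$, both implications apply and the spectra agree.
\end{proof}

\begin{cor}\label{cor:two-sided}
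For every metric $g$ with pure curvature tensor in a neighbourhood of $g_0$, and every $k\ne0$,
\begin{equation}\label{eq:two-sided}
 \sqrt{\min\sec_g}\le\frac{\lambda_k(g)}{\lambda_k(g_0)}\le\sqrt{\max\sec_g}.
\end{equation}
In particular, let $g(t)$ be the normalized Ricci flow of a metric of positive Ricci curvature on a closed spin three-manifold, and let $g_0$ be its limit, rescaled to curvature one.
Then there is a time after which~\eqref{eq:two-sided} holds for $g(t)$ at all indices.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:cosec} and Lemma~\ref{lem:cone} to $(\min\sec_g)g$ and to $(\max\sec_g)g$.
Inequality~\eqref{eq:two-sided} is invariant under rescaling $g$, and the flow converges smoothly by Hamilton's theorem~\cite{Ha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
Use Section~\ref{subsec:gauge} with $\epsilon=-1$, so that $h=p_t+\cL_Xg_t$.
Let $(\mu(t),f_t)$ be a normalized analytic eigenpair of $g_t$ with $\mu>0$.
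The Lie derivative does not contribute to $\dot\mu$, and $\int_M(|\nabla f|^2-\mu f^2)=0$.
By~\eqref{eq:pt},
\[
 \dot\mu=-\int_Mp_t(\nabla f,\nabla f)+\frac12\int_M(\tr_{g_t}p_t-\tau)(|\nabla f|^2-\mu f^2)
 \le-\bigl(\tfrac12\kappa-C\delta^2\bigr)\mu .
\]
Hence $\mu_j(g)\le e^{-\kappa/4}\mu_j(g_0)$ for all $j\ge1$, and equality with $\mu_j(g_0)$ forces $h=0$.
Conversely, if $\sec_g\equiv1$, then $\rho(h)=O(\delta^2)$.
This gives $\tau=O(\delta^2)$, which contradicts $\tau\ge c\,\delta^{1+\eta}$ unless $h=0$.
\end{proof}

\section{Failure of comparison under a Ricci bound}\label{sec:ricci}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
Write $x=(z,y)\in\mathbb C\times\R^{n-1}$ and put
\[
 N(x)=\bigl(|y|^2+\tfrac1{64}|z|^2\bigr)^{1/2},\qquad v=\tfrac15-N,\qquad g_t=(1+2tv)g_0 .
\]
For $h=2vg_0$, the conformal change formula gives
\[
 \Ric\rho(h)=(n-2)P+(\tr P)g_0,\qquad P=-\nabla^2v-vg_0=\p^2N|_{T\sph^n}-\tfrac15g_0 .
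\]
The function $N$ is convex and homogeneous of degree one.
On the sphere, $\tr\p^2N\ge(n-2)/N\ge n-2$.
Hence
\[
 \Ric\rho(h)\ge\bigl(n-2-\tfrac{2n-2}5\bigr)g_0>0 .
\]
For small $t\ne0$, the tensor $\Ric_{g_t}-(n-1)g_t$ is therefore definite, with the sign of $t$.

On the great circle $\{y=0\}$ we have $v=\frac3{40}$.
Let $\phi$ be a $\nabla^+$-parallel spinor, scaled so that $u=z^\ell\phi$ has unit $L^2$ norm.
As $\ell\to\infty$, the probability densities $|u|^2$ and $|\nabla u|^2/(\ell(\ell+n-1))$, with $\nabla u$ taken in the Killing trivialization, both concentrate on this circle.
Consequently,
\[
 \cV(u)=\bigl(-\tfrac3{20}+o(1)\bigr)\ell^2,\qquad\cA(u)=O(\ell),\qquad\int\scal\rho\,|u|^2=O(1).
\]

Fix a large $\ell$.
By~\eqref{eq:variation} and~\eqref{eq:friedrich}, the first variation form of $(\D_t-\frac12)^2$ on the polynomials of degree $\ell$ takes a negative value.
The analytic Dirac eigenpairs diagonalize this form, so one branch satisfies $\frac d{dt}(\lambda-\frac12)^2<0$ at $t=0$.
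Since $|\lambda(0)|\ge\frac n2$, its absolute value is strictly decreasing there.
For small $t$, this branch equals $\lambda_k(g_t)$ for an index $k$ with $\lambda_k(g_0)=\lambda(0)$.
Taking $t>0$ and $t<0$ gives the two required metrics.
\end{proof}

\end{document}
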